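\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\crochet}[1]{{\langle #1 \rangle}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
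\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}

\title{Eternal branching random walks\\ and equilibria of critical branching L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A branching random walk is \textit{eternal} if it is indexed by all integer times, and an \textit{equilibrium} is a law on locally finite point measures which is preserved from one generation to the next. We determine all of these for critical aperiodic reproduction laws on $\R^d$ or $\Z^d$, in every dimension, with no moment or smoothness assumption on the displacements and no assumption on the intensity. As in the Choquet--Deny theorem, they are built from exponentials, and the constant exponential occurs if and only if an explicit series converges. The only further hypothesis is a regularity condition on the size of families. It holds for bounded families and, when displacements are independent, for offspring laws with finite variance. It is also necessary: for every offspring law which violates it, the classification fails for some displacement law. In particular, a critical branching random walk on $\Z$ with symmetric \textit{recurrent} steps can have a non-empty translation invariant equilibrium.
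\end{abstract}

\section{Introduction}

Two questions run through the classical theory of convolution powers. The first asks which laws are $n$-th powers for every $n$, and leads to the L\'evy--Khintchine formula. The second fixes a law $p$ and asks which measures can be deconvolved by $p$ indefinitely; it leads to the theorems of Choquet and Deny. Bertoin and Mallein \cite{BM} carried the first question over to point measures, with convolution replaced by the passage from one generation of a branching random walk to the next. In this article we answer the second question in that setting, for critical reproduction laws. We begin with the classical statement that serves as a model.

Let $\G$ be $\R^d$ or $\Z^d$, with Haar measure $\dd x$. Let $p$ be a probability measure on $\G$ which is \emph{aperiodic}, meaning that it is not carried by a coset of a proper closed subgroup, and set
\[ \kappa(\theta)\coloneqq \ln\int \e^{\theta\cdot y}p(\dd y)\in(-\infty,\infty],\qquad \theta\in\R^d. \]
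If Radon measures $(\mu_n:n\in\Z)$ satisfy $\mu_{n+1}=\mu_n*p$, then $\mu_n$ has density $\int \e^{n\kappa(\theta)-\theta\cdot x}\rho(\dd\theta)$ for some measure $\rho$; see \cite{Deny,DSW}. The sequence is constant exactly when $\rho$ is carried by $\{\kappa=0\}$. Liggett \cite{Lig} showed that the invariant laws of a system of independent walkers are the mixtures of Poisson point measures with these constant-in-time intensities.

We now let the particles branch. Write $\calN$ for the space of locally finite point measures on $\G$ with the vague topology, $\varnothing$ for the zero measure, $\tau_y$ for translation by $y$, and $\crochet{\eta,f}=\int f\dd\eta$. We put $f^y=f(\cdot+y)$, so that $\crochet{\tau_y\eta,f}=\crochet{\eta,f^y}$. The set of measurable functions $f:\G\to[0,1]$ is denoted by $\calB$, and those with bounded support are called \emph{test functions}.

Let $\calZ$ be a random finite point measure, with mass $N=\calZ(\G)$. In a branching random walk, each particle at $x$ is replaced in the next generation by an independent copy of $\tau_x\calZ$. We assume throughout that
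\begin{equation}\label{eq:critical}
\E(N)=1,\qquad \P(N=0)>0,\qquad \text{and $p\coloneqq\E(\calZ)$ is aperiodic.}
\end{equation}
The first two conditions say that the branching is critical and not trivial. The displacements of siblings may depend on each other and on $N$.

We call \emph{eternal branching random walk} an $\calN$-valued Markov chain $(Z_n:n\in\Z)$ with these transitions, and \emph{equilibrium} a probability law on $\calN$ which is invariant for them. In the notation of \cite{BM}, equilibria are the solutions of $\mathcal E\circledast\calZ=\mathcal E$. Their intensity is not assumed to be finite.

The natural examples come from Poisson initial conditions. For $f\in\calB$, define
\[ Pf(x)\coloneqq\E\crochet{\tau_x\calZ,f},\qquad Uf(x)\coloneqq-\ln\E\big(\e^{-\crochet{\tau_x\calZ,f}}\big),\qquad \ell_\theta(f)\coloneqq\int f(x)\e^{-\theta\cdot x}\dd x. \]
Since $Uf\leq Pf$ and $\ell_\theta(Pf)=\e^{\kappa(\theta)}\ell_\theta(f)$, the non-increasing limit
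\[ V_\theta(f)\coloneqq\lim_{n\to\infty}\e^{-n\kappa(\theta)}\ell_\theta(U^nf) \]
exists when $\kappa(\theta)$ and $\ell_\theta(f)$ are finite. We shall see that $\e^{-V_\theta}$ is the Laplace functional of a point measure, which is either empty or has intensity $\e^{-\theta\cdot x}\dd x$. Set
\[ \Theta\coloneqq\{\theta\in\R^d:\kappa(\theta)<\infty\text{ and }V_\theta\neq0\}. \]
A measure $\rho$ on $\Theta$ is \emph{admissible} if $\int\e^{n\kappa(\theta)}V_\theta(f)\rho(\dd\theta)<\infty$ for all $n\in\Z$ and all test functions $f$. There is then an eternal branching random walk, whose law we denote by $\P^\rho$, such that
\begin{equation}\label{eq:Prho}
\E^\rho\big(\e^{-\crochet{Z_n,f}}\big)=\exp\Big(-\int\e^{n\kappa(\theta)}V_\theta(f)\rho(\dd\theta)\Big).
\end{equation}

To show that there are no other examples, we need one hypothesis on the size of families:
\begin{description}
\item[(R)] There is $R<\infty$ such that for every $f\in\calB$, the variable $X=\crochet{\calZ,f}$ satisfies $\E(X\wedge X^2)\leq R\,\E(1\wedge X^2)$.
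\end{description}
It plainly holds when $N$ is bounded, whatever the displacements. Let $\phi(t)\coloneqq\e^{-t}-1+t$. Here is our main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $f$ be a test function with $\int f>0$. Then $0\in\Theta$ if and only if
\begin{equation}\label{eq:test}
\sum_{n\geq0}\int\E\big(\phi(\crochet{\tau_x\calZ,P^nf})\big)\dd x<\infty.
\end{equation}
\item[(ii)] Assume {\rm(R)}. Then $\Theta$ contains every $\theta\neq0$ with $\kappa(\theta)<\infty$, and the laws of eternal branching random walks are exactly the mixtures of the laws $\P^\rho$ with $\rho$ admissible.
\item[(iii)] Assume {\rm(R)}. The equilibria are exactly the mixtures of the laws with Laplace functionals $\exp(-\int V_\theta(f)\rho(\dd\theta))$, where $\rho$ is admissible and carried by $\{\kappa=0\}$.
\end{enumerate}
\end{theorem}

Suppose for instance that (R) holds and that $p$ is centred, or symmetric, or has no exponential moment, so that $\{\kappa=0\}=\{0\}$. If \eqref{eq:test} holds, the equilibria are the mixtures of the translation invariant laws with Laplace functionals $\e^{-cV_0}$, $c\geq0$. If \eqref{eq:test} fails, the empty configuration is the only equilibrium. When $\E(N^2)<\infty$, condition \eqref{eq:test} means that the symmetrised walk, whose steps are differences of two independent $p$-steps, is transient.

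Our second result shows that (R) is not an artefact of the proof. We say that the \emph{displacements are independent} if, given $N$, the atoms of $\calZ$ are i.i.d.\ with law $p$. Set $\psi(s)\coloneqq\E((1-s)^N)-1+s$ and consider the condition
\begin{equation}\label{eq:Rprime}
\inf_{0<s\leq1}\frac{s\psi'(s)}{\psi(s)}>1.
\end{equation}
It holds when $N$ has finite variance, and when its tail is regularly varying with index in $[-2,-1)$.

\begin{theorem}\label{thm:sharp}
Suppose that the displacements are independent.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:test} is equivalent to $\sum_n\int\psi(P^nf(x))\dd x<\infty$. If \eqref{eq:Rprime} holds, then {\rm(R)} holds for every $p$.
\item[(ii)] If \eqref{eq:Rprime} fails, there is a symmetric aperiodic law $p$ on $\Z$ for which $V_0=0$, and yet there is a translation invariant equilibrium other than $\delta_\varnothing$.
\item[(iii)] The phenomenon in {\rm(ii)} occurs for some $N$ with $\E(N^{13/12})<\infty$ and some $p$ which is the step distribution of a recurrent random walk.
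\end{enumerate}
\end{theorem}

Thus, for a given offspring law, the classification holds for all displacement laws if and only if \eqref{eq:Rprime} is fulfilled.

Equilibria of critical branching systems have been studied since the work of Debes, Kerstan, Liemant and Matthes \cite{DKLM}, Dawson \cite{Daw} and Kallenberg \cite{Kal77}. Those with finite intensity are treated in depth in the monograph \cite{LMW}. Theorem~\ref{thm:main}(i) belongs to this classical part of the subject: it is an averaged form of Kallenberg's backward tree criterion, and gives back known tests such as that of Gorostiza and Wakolbinger \cite{GW}.

The main contribution here is the removal of every assumption on the intensity. For critical branching Brownian motion and super-Brownian motion, this was achieved by Bramson, Cox and Greven, for $d\leq2$ in \cite{BCG93} and for $d\geq3$ in \cite{BCG97}, using partial differential equations. Rapenne \cite{Rap} gave a probabilistic proof for branching random walks with stable or finite range steps, above the critical dimension. We know of no earlier classification for general steps, or for random walks at or below the critical dimension, and of no earlier example as in Theorem~\ref{thm:sharp}(iii). Supercritical processes behave differently and are not considered here. For these, see \cite{Kab,CGS,CCSZ}, and see \cite{MM} for the equation $\calZ\circledast\mathcal E=\mathcal E$.

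The proof of Theorem~\ref{thm:main} starts from the classical decomposition of the population into a Poisson family of clans. We then apply the extremality argument of Choquet and Deny to the laws of the clans, rather than to their intensities, which may be infinite. As in \cite{CGS}, the relevant convolution relation comes from looking at the first generation instead of the last. The key step is to rule out translation invariant clans with infinite intensity. We show that the total randomness created along the ancestry of a clan is finite. Translation invariance turns this into a summable bound on Hellinger distances between truncated intensities, in the spirit of Kakutani's dichotomy. No estimate on the convolution powers of $p$ is needed.

\paragraph*{Organisation of the paper.}
Section~\ref{sec:exp} constructs the laws $\P^\rho$ and determines $\Theta$. Section~\ref{sec:clans} reduces the classification to that of homogeneous clan laws. These are identified in Section~\ref{sec:identification}, which completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}, and Section~\ref{sec:levy} applies the results to branching L\'evy processes.

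\section{Point measures with exponential intensities}
\label{sec:exp}

In this section we construct the laws in Theorem~\ref{thm:main} and decide which of them are degenerate. The letters $c,C$ denote positive constants, which depend only on the law of $\calZ$ unless stated otherwise.

The operator $U$ maps $\calB$ into itself, is monotone, commutes with translations, and is concave by H\"older's inequality. We write $f_n\coloneqq U^nf$, so that the process started from $\eta$ satisfies $\E_\eta(\e^{-\crochet{Z_n,f}})=\e^{-\crochet{\eta,f_n}}$. A critical Galton--Watson process dies out, and therefore
\begin{equation}\label{eq:small}
\|f_n\|_\infty\leq-\ln\P_{\delta_0}(Z_n=\varnothing)\longrightarrow0.
\end{equation}
The function $\phi$ is convex and is comparable to $|t|\wedge t^2$ on $[-1,\infty)$. On $\R_+$ it is increasing and $1$-Lipschitz, and $\phi(st)\geq s^2\phi(t)$ for $s\in[0,1]$. For measurable $w\geq0$, set
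\[ \Delta w(x)\coloneqq\E\big(\phi(\crochet{\tau_x\calZ,w})\big). \]
The next lemma shows that $\Delta$ measures the non-linearity of $U$.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item For $f\in\calB$, we have $c\Delta f\leq Pf-Uf\leq\Delta f$ and $(Pf)^2\leq C\Delta f$.
\item Condition {\rm(R)} holds if and only if there are $C',\beta>0$ such that $\Delta(sf)\leq C's^{1+\beta}\Delta f$ for all $f\in\calB$ and $s\in[0,1]$. One may then take $C'=1$, and
\begin{equation}\label{eq:nearlinear}
\Delta f\leq\|f\|_\infty^\beta\,Pf.
\end{equation}
\item Under {\rm(R)}, $U(f/4)-\frac14Uf\geq c\Delta f$ for $f\in\calB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$, and let $X=\crochet{\tau_x\calZ,f}$ and $m=\E(X)\leq1$.

1. We have $Uf(x)\geq1-\E(\e^{-X})=m-\Delta f(x)$, and $\Delta f(x)\geq\phi(m)\geq cm^2$ by Jensen's inequality. Next,
\[ Pf(x)-Uf(x)=\ln\big(1+\E\phi(X-m)\big),\qquad \E\phi(X-m)\leq\e-1. \]
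The remaining bound follows, since $\phi(X)\leq C(\phi(X-m)+m^2)$ and $\E\phi(X-m)\geq\P(N=0)\phi(-m)\geq cm^2$.

2. Let $g(s)=\E\phi(sX)$. Then $sg'(s)-g(s)=\E(1-(1+sX)\e^{-sX})$ is comparable to $\E(1\wedge s^2X^2)$. Under (R) this gives $sg'\geq(1+\beta)g$ for some $\beta>0$, whence $g(s)\leq s^{1+\beta}g(1)$. We get \eqref{eq:nearlinear} by applying this to $f/\|f\|_\infty$, as $\Delta\leq P$. Conversely, if $C's_0^\beta\leq1/2$, then
\[ \tfrac12g(1)\leq g(1)-\frac{g(s_0)}{s_0}=\int_{s_0}^1\frac{sg'(s)-g(s)}{s^2}\dd s\leq\frac{\E(1\wedge X^2)}{s_0}. \]

3. Put $Y=\e^{-X}$. By the strong concavity of $y^{1/4}$ on $[0,1]$,
\[ U(f/4)(x)-\tfrac14Uf(x)=\ln\frac{(\E Y)^{1/4}}{\E(Y^{1/4})}\geq(\E Y)^{1/4}-\E(Y^{1/4})\geq\tfrac3{32}\Var(Y). \]
As $Y=1$ on $\{N=0\}$, the Cauchy--Schwarz inequality gives $\Var(Y)\geq\P(N=0)\E((1-Y)^2)\geq c\E(1\wedge X^2)$. We conclude with (R).
\end{proof}

We shall use the following standard facts; see \cite[Chapters 3 and 4]{Kal17}. A random point measure is infinitely divisible if and only if its Laplace functional has the form $\exp(-Q[1-\e^{-\crochet{\eta,f}}])$, where $Q$ is a measure on $\calN^*\coloneqq\calN\setminus\{\varnothing\}$ with $Q(\eta(B)>0)<\infty$ for bounded $B$. This L\'evy measure $Q$ is unique. Limits in law of infinitely divisible point measures, and of sums over null arrays of independent point measures, are infinitely divisible.

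\begin{lemma}\label{lem:V}
Let $\kappa(\theta)<\infty$. There is an infinitely divisible point measure whose Laplace functional equals $\e^{-V_\theta(f)}$ for all $f\in\calB$ with $\ell_\theta(f)<\infty$. If $V_\theta\neq0$, its intensity is $\e^{-\theta\cdot x}\dd x$. Moreover,
\[ V_\theta(f^y)=\e^{\theta\cdot y}V_\theta(f)\quad\text{and}\quad V_\theta(Uf)=\e^{\kappa(\theta)}V_\theta(f). \]
\end{lemma}

\begin{proof}
The two identities follow from the definition. Start from a Poisson point measure with intensity $\e^{-n\kappa(\theta)-\theta\cdot x}\dd x$. The $n$-th generation is infinitely divisible and has intensity $\e^{-\theta\cdot x}\dd x$. Its Laplace functional $\exp(-\e^{-n\kappa(\theta)}\ell_\theta(1-\e^{-f_n}))$ tends to $\e^{-V_\theta(f)}$ by \eqref{eq:small}. So it converges in law to an infinitely divisible point measure with intensity at most $\e^{-\theta\cdot x}\dd x$, whose Laplace functional is $\e^{-V_\theta}$ on continuous test functions. Both functionals are Lipschitz on $\calB$ for the norm $\ell_\theta(|\cdot|)$, because $|f_n-g_n|\leq\e P^n|f-g|$. The identity therefore extends by density.

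By the first identity, the intensity is $a\e^{-\theta\cdot x}\dd x$ for some $a\leq1$. Jensen's inequality gives
\[ V_\theta(f)=\e^{-n\kappa(\theta)}V_\theta(f_n)\leq a\e^{-n\kappa(\theta)}\ell_\theta(f_n)\longrightarrow aV_\theta(f), \]
so $a=1$ unless $V_\theta=0$.
\end{proof}

Integrating the corresponding L\'evy measures against $\e^{n\kappa}\rho$ shows that, for admissible $\rho$, \eqref{eq:Prho} defines a law on $\calN$ for each $n$. These laws are consistent with the transitions by Lemma~\ref{lem:V}, which proves the existence of $\P^\rho$.

We now determine $\Theta$, starting from the telescopic sum
\begin{equation}\label{eq:telescope}
\ell_\theta(f)-V_\theta(f)=\sum_{k\geq0}\e^{-(k+1)\kappa(\theta)}\ell_\theta(Pf_k-f_{k+1}).
\end{equation}

\begin{lemma}\label{lem:theta}
Under {\rm(R)}, every $\theta\neq0$ with $\kappa(\theta)<\infty$ belongs to $\Theta$.
\end{lemma}

\begin{proof}
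By aperiodicity and strict convexity, $b\coloneqq\kappa(\theta)-2\kappa(\theta/2)>0$. Minkowski's inequality gives $\ell_\theta((P^kf)^2)\leq\e^{k(\kappa(\theta)-b)}\ell_\theta(f^2)$. Splitting $w\in\calB$ at a level $\epsilon\in(0,1]$ and using \eqref{eq:nearlinear}, we get $\Delta w\leq\epsilon^\beta Pw+\epsilon^{-1}P(w^2)$. Apply this to $w=U^k(sf)\leq sP^kf$ with $\epsilon=\sqrt s\,\e^{-bk/2}$. Then \eqref{eq:telescope} yields
\[ s\ell_\theta(f)-V_\theta(sf)\leq\sum_{k\geq0}\Big(s^{1+\beta/2}\e^{-\beta bk/2}\ell_\theta(f)+s^{3/2}\e^{-bk/2}\ell_\theta(f^2)\Big), \]
which is $o(s)$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The functional $\Phi(w)\coloneqq\int\Delta w(x)\dd x$ is convex, monotone and translation invariant. It satisfies $\Phi(w)\leq\int w$ and $\Phi(sw)\geq s^2\Phi(w)$ for $s\in[0,1]$. By \eqref{eq:telescope},
\[ s\int f-V_0(sf)\leq\sum_n\Phi(sP^nf). \]
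Under \eqref{eq:test} this is $o(s)$ by dominated convergence, so $V_0\neq0$.

Conversely, suppose that $V_0\neq0$. Choose a test function $g$ such that $f^z\leq g$ for all $z$ in the support of $f$. Since the intensity in Lemma~\ref{lem:V} is $\dd x$, \eqref{eq:telescope} and Lemma~\ref{lem:U} give
\[ \sum_k\Phi(U^k(sg))\leq C\Big(s\int g-V_0(sg)\Big)=o(s). \]
Condition \eqref{eq:test} is unchanged if we multiply $f$ and $g$ by a small constant. We may thus assume that the measures $m_k(\dd y)\coloneqq\Delta g_k(y)\dd y/\int f$ have masses $|m_k|$ with sum at most $1/2$.

For $z$ in the support of $f$, we have $\Delta f_k(x)\leq\Delta g_k(x-z)$. Averaging against $f(z)\dd z$ gives $Pf_k-f_{k+1}\leq\int f^{-y}\,m_k(\dd y)$. Hence
\[ P^nf\leq f_n+r_n,\qquad\text{where}\quad r_n\coloneqq\sum_{k<n}\int(P^{n-1-k}f)^{-y}\,m_k(\dd y). \]
By convexity,
\[ \Phi(P^nf)\leq\tfrac12\Phi(2f_n)+\tfrac12\Phi(2r_n)\leq2\Phi(f_n)+\sum_{k<n}|m_k|\,\Phi(P^{n-1-k}f). \]
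Summing over $n$, we find that the partial sums of \eqref{eq:test} are at most $4\sum_n\Phi(f_n)$. This is finite by \eqref{eq:telescope} and Lemma~\ref{lem:U}.
\end{proof}

When $\E(N^2)<\infty$, we have $c\int(Pw)^2\leq\Phi(w)\leq\E(N^2)\int w^2$. Then \eqref{eq:test} reads $\sum_n\int(P^nf)^2<\infty$, which is the transience of the symmetrised walk.

\section{From eternal branching random walks to homogeneous clans}
\label{sec:clans}

In this section and the next, we assume (R). By \eqref{eq:small}, \eqref{eq:nearlinear} and Lemma~\ref{lem:U}.1, every $f\in\calB$ satisfies
\begin{equation}\label{eq:dom}
Pf_k\leq2f_{k+1}\qquad\text{for all sufficiently large }k.
\end{equation}
Let $T$ be the sub-Markov kernel on $\calN^*$ given by one generation of the branching random walk, killed if the result is empty or not locally finite. An \emph{entrance law} is a sequence $Q=(Q_n:n\in\Z)$ of $\sigma$-finite measures on $\calN^*$ with $Q_nT=Q_{n+1}$. A non-zero entrance law is \emph{minimal} if every entrance law that it dominates is proportional to it. We write $L_n(f)\coloneqq Q_n[1-\e^{-\crochet{\eta,f}}]$.

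\begin{definition}
A \emph{clan law} is a non-zero entrance law such that for every $n\in\Z$:
\begin{enumerate}
\item[(C1)] $Q_n(\eta(B)>0)<\infty$ for every bounded set $B$;
\item[(C2)] for $Q_n$-almost every $\eta$, the next generation is a.s.\ locally finite;
\item[(C3)] $\lim_{k\to\infty}Q_{n-k}[1\wedge\crochet{\eta,f_k}^2]=0$ for every test function $f$.
\end{enumerate}
It is \emph{homogeneous with exponents} $(\theta,\alpha)\in\R^d\times\R$ if $\alpha\geq\kappa(\theta)$ and
\[ \tau_yQ_n=\e^{\theta\cdot y}Q_n,\qquad Q_{n+1}=\e^\alpha Q_n\qquad\text{for all }y\in\G,\ n\in\Z. \]
\end{definition}

Condition (C2) ensures that $L_{n+1}(f)=L_n(Uf)$. Condition (C3) expresses that the particles seen in a bounded window have a single ancestor in the remote past.

We rely on two results of Dynkin \cite[Sections 9--11]{Dyn}, which hold on any standard Borel space. First, let a Markov chain be indexed by $\Z$, and let $\calF_{-\infty}=\bigcap_n\calF_n$ be the tail of its natural filtration. Then almost every conditional law given $\calF_{-\infty}$ is that of a chain with the same transitions, for which $\calF_{-\infty}$ is trivial. Second, every non-zero entrance law is an integral of minimal ones. The second result follows from the first by an $h$-transform, with $h_n=\sum_{k\geq0}T^kg_{n+k}$ for functions $g_n>0$ such that $\sum_nQ_n[g_n]=1$.

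The purpose of this section is to prove the following.

\begin{proposition}\label{prop:clans}
Let $Z$ be an eternal branching random walk which is not identically empty and for which $\calF_{-\infty}$ is trivial. Then $Z_n$ is infinitely divisible for every $n$, and the sequence of the L\'evy measures is an integral of homogeneous clan laws.
\end{proposition}

The main ingredient says that one more step can be inserted in the remote ancestry of a clan.

\begin{lemma}\label{lem:insert}
Every clan law satisfies $Q_{n+1}\geq\int p(\dd y)\,\tau_yQ_n$.
\end{lemma}

\begin{proof}
We may take $n=0$. Let $F:\calN\to[0,1]$ be measurable, vanish at $\varnothing$, and depend only on the restriction to a bounded set. By a monotone class argument, it suffices to prove that for every compact set $D$,
\[ Q_1[F]\geq\int_Dp(\dd y)\,Q_0[F\circ\tau_y]. \]
Choose a bounded set $B$ such that $F$ and all the $F\circ\tau_y$, $y\in D$, depend only on the restriction to $B$. Put $f=\one_B$ and
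\[ g_k(x)\coloneqq\E_{\delta_x}(F(Z_k)),\qquad q_k(x)\coloneqq\P_{\delta_x}(Z_k(B)>0), \]
so that $g_k\leq q_k\leq2f_k$. Let $w_k=f_k+f_{k+1}$ and
\[ \mu_k(h)\coloneqq Q_{-k}\big[\crochet{\eta,h};\ \crochet{\eta,w_k}\leq1\big]. \]
We have $\mu_k(f_{k+1})\leq2L_1(f)$, and $Q_{-k}[1\wedge\crochet{\eta,w_k}^2]\to0$ by (C3).

Start from a configuration $\eta$, and let $J$ be the number of its atoms that have descendants in $B$ after $k+1$ generations. The value of $F$ at the whole population and the sum of its values at the separate families differ by at most $J(J-1)$. Therefore
\[ \big|\E_\eta(F(Z_{k+1}))-\crochet{\eta,g_{k+1}}\big|\leq4\crochet{\eta,w_k}^2. \]
It follows that $\mu_k(g_{k+1})\to Q_1[F]$. In the same way, $\mu_k(g_k^y)\to Q_0[F\circ\tau_y]$ for each $y\in D$.

Now decompose at the first generation, and keep only the event that exactly one child has descendants in $B$. With $X=\crochet{\tau_x\calZ,f_k}$, this gives for large $k$
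\[ Pg_k(x)-g_{k+1}(x)\leq\E\big(2X(1\wedge2X)\big)\leq C\Delta f_k(x)\leq C\|f_k\|_\infty^\beta f_{k+1}(x), \]
by \eqref{eq:nearlinear} and \eqref{eq:dom}. Integrate against $\mu_k$ and apply \eqref{eq:small} and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:minimal}
A clan law which is minimal as an entrance law is homogeneous.
\end{lemma}

\begin{proof}
For $(k,y)\in\Z\times\G$, the sequence $S_{k,y}Q\coloneqq(\tau_yQ_{n-k}:n\in\Z)$ is an entrance law. By Lemma~\ref{lem:insert} and minimality, $\int_Ap(\dd y)S_{1,y}Q$ is proportional to $Q$ for every Borel set $A$. Testing against a countable determining family of functions, we see that $S_{1,y}Q$ is proportional to $Q$ for $p$-almost every $y$.

The pairs $(k,y)$ for which $S_{k,y}Q$ is proportional to $Q$ form a subgroup of $\Z\times\G$. This subgroup is closed, and the ratio is a continuous homomorphism from it to $(0,\infty)$, because $y\mapsto L_n(f^y)$ is continuous for continuous test functions. It contains $\{1\}\times\operatorname{supp}p$, and so equals $\Z\times\G$ by aperiodicity. This yields the exponents $(\theta,\alpha)$, and Lemma~\ref{lem:insert} shows that $\alpha\geq\kappa(\theta)$.
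\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clans}]
Let $f$ be a test function. By the convergence theorem for backward martingales,
\begin{equation}\label{eq:backward}
\e^{-\crochet{Z_{n-k},f_k}}=\E\big(\e^{-\crochet{Z_n,f}}\,\big|\,\calF_{n-k}\big)\underset{k\to\infty}{\longrightarrow}\E\big(\e^{-\crochet{Z_n,f}}\big)\quad\text{a.s.}
\end{equation}
Using countably many $f$, we deduce that the conditional law of $Z_n$ given $\calF_{n-k}$ converges a.s.\ to the law of $Z_n$. It is the law of a sum of independent families, each of which is non-empty with a probability that tends to $0$ uniformly. So $Z_n$ is infinitely divisible. Let $Q_n$ be its L\'evy measure.

Then (C1) holds, and $L_{n+1}(f)=L_n(Uf)$. Taking $f=s\one_B$ and letting $s\to0$ gives (C2), and $Q_nT=Q_{n+1}$ follows from the uniqueness of L\'evy measures. Squaring \eqref{eq:backward} shows that $L_{n-k}(2f_k)\to2L_n(f)$. Hence
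\[ Q_{n-k}\big[(1-\e^{-\crochet{\eta,f_k}})^2\big]=2L_n(f)-L_{n-k}(2f_k)\longrightarrow0, \]
which is (C3). So $Q$ is a clan law.

Write $Q$ as an integral of minimal entrance laws. Almost all of them inherit (C1) and (C2). For such an entrance law, the left-hand side of the last display is non-increasing in $k$ by Jensen's inequality. It is also monotone in $f$, so that countably many $f$ suffice. By dominated convergence, almost all the components inherit (C3) as well. They are homogeneous by Lemma~\ref{lem:minimal}.
\end{proof}

\section{Identification of the homogeneous clans}
\label{sec:identification}

Throughout this section we fix a homogeneous clan law with exponents $(\theta,\alpha)$. We write $Q=Q_0$ and $L=L_0$, so that
\[ L(f^y)=\e^{\theta\cdot y}L(f)\qquad\text{and}\qquad L(Uf)=\e^\alpha L(f). \]
Our goal is the following statement.

\begin{proposition}\label{prop:identification}
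We have $\alpha=\kappa(\theta)$ and $\theta\in\Theta$, and $L=aV_\theta$ for some $a\in(0,\infty)$.
\end{proposition}

\subsection{The total noise along a clan}

Fix a test function $f$ with $L(f)>0$, and consider only integers $k$ for which \eqref{eq:dom} holds. By concavity of $U$, we have $L(sf_k)\leq\e^{k\alpha}L(sf)$, which tends to $0$ with $s$. Hence $\crochet{\eta,f_k}<\infty$ for $Q$-almost every $\eta$. Introduce the directional derivative
\[ L'(g;h)\coloneqq Q\big[\crochet{\eta,h}\e^{-\crochet{\eta,g}}\big] \]
and set
\[ \nu_k(h)\coloneqq\e^{-k\alpha}L'(f_k;h),\qquad\delta_k\coloneqq\e^{-(k+1)\alpha}L'(f_{k+1}/2;\Delta f_k). \]
One may think of $\nu_k$ as the intensity of the clan $k$ generations ago, truncated so as to discount the configurations which are crowded as seen from $f$. Since $0\leq1-\e^{-t}-t\e^{-t}\leq1\wedge t^2$, (C3) gives
\begin{equation}\label{eq:nulimit}
\nu_k(f_k)\leq L(f)\qquad\text{and}\qquad\lim_{k\to\infty}\nu_k(f_k)=L(f).
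\end{equation}

\begin{lemma}\label{lem:noise}
The series $\sum_k\delta_k$ converges. Moreover, for every measurable $h$ with $0\leq h\leq2f_k$,
\begin{equation}\label{eq:transport}
|\nu_{k+1}(Ph)-\nu_k(h)|\leq C\delta_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=U(f_k/4)$. Then $g\leq f_{k+1}/2$ by \eqref{eq:dom}, and $g-f_{k+1}/4\geq c\Delta f_k$ by Lemma~\ref{lem:U}.3. As $L$ is concave,
\[ \e^\alpha L(f_k/4)-L(f_{k+1}/4)=L(g)-L(f_{k+1}/4)\geq L'(g;g-f_{k+1}/4)\geq c\,\e^{(k+1)\alpha}\delta_k. \]
After division by $\e^{(k+1)\alpha}$, the left-hand side is telescopic, which proves the first claim.

With $X=\crochet{\tau_x\calZ,f_k}$, put $\tilde h(x)\coloneqq\e^{f_{k+1}(x)}\E(\crochet{\tau_x\calZ,h}\e^{-X})$. The branching property gives
\[ \E_\eta\big(\crochet{Z_1,h}\e^{-\crochet{Z_1,f_k}}\big)=\crochet{\eta,\tilde h}\,\e^{-\crochet{\eta,f_{k+1}}}. \]
Since $QT=\e^\alpha Q$, we get $\nu_k(h)=\nu_{k+1}(\tilde h)$. Finally, by Lemma~\ref{lem:U}.1,
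\[ |\tilde h-Ph|\leq(\e^{f_{k+1}}-1)Ph+2\E\big(X(1-\e^{-X})\big)\leq C\Delta f_k, \]
and $\nu_{k+1}(\Delta f_k)\leq\delta_k$.
\end{proof}

\subsection{The growth rate}

When $p$ has unbounded support, the inequality $\alpha\geq\kappa(\theta)$ could a priori be strict, because remote ancestors might make longer and longer jumps. Lemma~\ref{lem:noise} excludes this.

\begin{lemma}\label{lem:alpha}
We have $\alpha=\kappa(\theta)$.
\end{lemma}

\begin{proof}
For a compact set $D$, write $P=P_D+P_{D^c}$, where $P_Dh\coloneqq\int_Dh^y\,p(\dd y)$. By \eqref{eq:nulimit},
\begin{equation}\label{eq:split}
L(f)\leq\limsup_k\nu_{k+1}(P_Df_k)+\limsup_k\nu_{k+1}(P_{D^c}f_k).
\end{equation}

Let $g$ be a test function with $g\geq f^y$ for all $y\in D$, and let $W=\crochet{\eta,g_k}$. On $\{W\leq1\}$ we use the bound $\crochet{\eta,f_k^y}\leq1-\e^{-\crochet{\eta,f_k^y}}+W^2$. On $\{W>1\}$ we use $\crochet{\eta,P_Df_k}\e^{-\crochet{\eta,f_{k+1}}}\leq1$, which follows from \eqref{eq:dom}. This gives
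\[ L'(f_{k+1};P_Df_k)\leq\int_DL(f_k^y)\,p(\dd y)+Q[1\wedge W^2]. \]
By (C3), the first term on the right of \eqref{eq:split} is at most $\e^{\kappa(\theta)-\alpha}L(f)$.

The functions $h_k\coloneqq P_{D^c}f_k$ satisfy $h_k\leq2f_{k+1}$ and $h_{k+1}\leq Ph_k$, since convolutions commute. So \eqref{eq:transport} gives $\nu_{k+2}(h_{k+1})\leq\nu_{k+1}(h_k)+C\delta_{k+1}$. For every large $m$, the second term in \eqref{eq:split} is thus at most
\[ \nu_{m+1}(P_{D^c}f_m)+C\sum_{k>m}\delta_k. \]
Let $D$ increase to $\G$, and then let $m\to\infty$. We obtain $L(f)\leq\e^{\kappa(\theta)-\alpha}L(f)$.
\end{proof}

\subsection{Translation invariant clans}

We now come to the key step.

\begin{lemma}\label{lem:key}
If $\theta=0$, then $V_0(f)>0$.
\end{lemma}

\begin{proof}
Here $\alpha=0$ by Lemma~\ref{lem:alpha}, and $Q$ is a $\sigma$-finite translation invariant measure. It therefore has a Palm measure $Q^\circ$, possibly infinite, such that
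\[ Q\Big[\int F(x,\tau_{-x}\eta)\,\eta(\dd x)\Big]=\int\dd x\int F(x,\zeta)\,Q^\circ(\dd\zeta) \]
for all measurable $F\geq0$; see \cite{Mec}. In particular $\nu_k$ has the density
\[ a_k(x)\coloneqq\int\e^{-\crochet{\zeta,f_k^x}}Q^\circ(\dd\zeta). \]
By \eqref{eq:dom} and \eqref{eq:nulimit}, both $a_k(x+y)$ and $a_{k+1}(x)$ are integrable with respect to the measure $\pi_k(\dd x,\dd y)\coloneqq f_k(x+y)\,\dd x\,p(\dd y)$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:hellinger}
H_k\coloneqq\int\Big(\sqrt{a_k(x+y)}-\sqrt{a_{k+1}(x)}\Big)^2\pi_k(\dd x,\dd y)\leq C\delta_k.
\end{equation}
Put $s=\frac12\crochet{\eta,f_{k+1}}$ and $t_y=\frac12\crochet{\eta,f_k^y}$. The triangle inequality in $L^2(Q^\circ)$, followed by the Palm formula, gives
\[ H_k\leq2\int p(\dd y)\,Q\big[t_y(\e^{-t_y}-\e^{-s})^2\big]. \]
For all $s,t\geq0$, one has
\begin{equation}\label{eq:elementary}
t(\e^{-t}-\e^{-s})^2\leq C\big(\e^{-t}-\e^{-s}+(t-s)\e^{-s}\big).
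\end{equation}
Indeed, let $r=|t-s|$. If $t\leq s$, the left-hand side is at most $\e^{-t}(1\wedge r^2)$, while the bracket on the right equals $\e^{-t}(1-(1+r)\e^{-r})$. If $t>s$, the left-hand side is at most $\e^{-s}(1+r)(1\wedge r^2)$, while the bracket equals $\e^{-s}\phi(r)$.

Integrating \eqref{eq:elementary}, we find
\[ H_k\leq C\Big(L(f_{k+1}/2)-\int L(f_k^y/2)\,p(\dd y)+\tfrac12L'(f_{k+1}/2;Pf_k-f_{k+1})\Big), \]
where all the terms are finite. By the two invariance properties of $L$ and the concavity of $U$,
\[ L(f_k^y/2)=L(f_k/2)=L(U(f_k/2))\geq L(f_{k+1}/2). \]
Since $Pf_k-f_{k+1}\leq\Delta f_k$, this proves \eqref{eq:hellinger}.

\emph{Step 2.} For $A>0$, let $\chi(a)\coloneqq Aa/(A+a)$ and
\[ J_k\coloneqq\int f_k(x)\,\chi(a_k(x))\,\dd x. \]
We have $\chi(a)\leq a\wedge A$ and $0\leq\chi'\leq1$. Moreover, for all $a,b\geq0$,
\[ \chi(a)+\chi'(a)(b-a)-\chi(b)=\frac{A^2(b-a)^2}{(A+a)^2(A+b)}\leq2\big(\sqrt b-\sqrt a\big)^2. \]
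Apply this with $a=a_k(x+y)$ and $b=a_{k+1}(x)$, and integrate against $\pi_k$. With $h\coloneqq f_k\,\chi'(a_k)\leq f_k$, we obtain
\[ \int Pf_k\,\chi(a_{k+1})\,\dd x\geq J_k+\nu_{k+1}(Ph)-\nu_k(h)-2H_k. \]
The left-hand side is at most $J_{k+1}+\nu_{k+1}(\Delta f_k)\leq J_{k+1}+\delta_k$. By \eqref{eq:transport} and \eqref{eq:hellinger},
\[ J_{k+1}\geq J_k-C\delta_k, \]
where $C$ does not depend on $A$.

Choose $m$ such that $\nu_m(f_m)>L(f)/2$ and $C\sum_{k\geq m}\delta_k<L(f)/4$. By monotone convergence, we can then choose $A$ such that $J_m>L(f)/2$. For every $k\geq m$, we get $A\int f_k\geq J_k\geq L(f)/4$. Hence $V_0(f)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:identification}]
By Lemmas \ref{lem:theta}, \ref{lem:alpha} and \ref{lem:key}, we know that $\alpha=\kappa(\theta)$ and $\theta\in\Theta$. Let $\eta^{(j)}$ consist of the atoms $x$ of $\eta$ such that the closed unit ball around $x$ contains at most $j$ atoms. It has at most $j$ atoms in any set of diameter $1$, so its intensity under $Q$ is locally finite by (C1). By homogeneity, this intensity is $b_j\e^{-\theta\cdot x}\dd x$ for some constant $b_j$. As $j\to\infty$, $b_j$ increases to some $a\in(0,\infty]$, and $Q$ has intensity $a\e^{-\theta\cdot x}\dd x$.

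Let $f$ now be any test function. There is $M\geq1$, depending only on $j$ and $f$, such that $\crochet{\eta^{(j)},f^y}\leq M$ for all $y$ and $\eta$. Hence $\crochet{\eta^{(j)},f_k}\leq\crochet{\eta^{(j)},P^kf}\leq M$, and
\[ b_j\e^{-k\alpha}\ell_\theta(f_k)\leq\e^{-k\alpha}Q\big[M\wedge\crochet{\eta,f_k}\big]. \]
Since $|M\wedge t-(1-\e^{-t})|\leq M(1\wedge t^2)$, the right-hand side tends to $L(f)$ by (C3). Letting $k\to\infty$ and then $j\to\infty$ gives $aV_\theta(f)\leq L(f)$. In particular $a<\infty$. Conversely,
\[ L(f)=\e^{-k\alpha}L(f_k)\leq a\e^{-k\alpha}\ell_\theta(f_k)\longrightarrow aV_\theta(f).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
The first claim of (ii) is Lemma~\ref{lem:theta}, and mixtures of the $\P^\rho$ are laws of eternal branching random walks. Conversely, let $Z$ be eternal. By conditioning on $\calF_{-\infty}$, we reduce to the case where this $\sigma$-field is trivial. If $Z$ is identically empty, take $\rho=0$. Otherwise, Propositions \ref{prop:clans} and \ref{prop:identification} give
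\[ -\ln\E\big(\e^{-\crochet{Z_n,f}}\big)=\int a(\omega)\,\e^{n\kappa(\theta(\omega))}V_{\theta(\omega)}(f)\,m(\dd\omega), \]
where $m$ is the measure in the decomposition into clan laws. The functions $\theta(\cdot)$ and $a(\cdot)$ are measurable, as they can be read from ratios of Laplace exponents. The image $\rho$ of $a(\omega)m(\dd\omega)$ under $\theta(\cdot)$ is admissible, and $Z$ has the one-dimensional marginals and the transitions of $\P^\rho$. This proves (ii).

The laws listed in (iii) are equilibria by Lemma~\ref{lem:V}. Conversely, an equilibrium is the marginal law of a stationary eternal branching random walk. Let $\P^\rho$ be its conditional law given $\calF_{-\infty}$, and fix a test function with $\int f>0$. The random sequence
\[ -\ln\E\big(\e^{-\crochet{Z_n,f}}\,\big|\,\calF_{-\infty}\big)=\int\e^{n\kappa(\theta)}V_\theta(f)\rho(\dd\theta),\qquad n\in\Z, \]
is finite and stationary, and $V_\theta(f)>0$ on $\Theta$. If $\rho$ charges $\{\kappa\neq0\}$, it tends to $\infty$ as $n\to\infty$ or as $n\to-\infty$. By stationarity, this has probability zero.
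\end{proof}

\section{Independent displacements and exceptional equilibria}
\label{sec:sharp}

In this section the displacements are independent, and we prove Theorem~\ref{thm:sharp}. The function $\psi$ is convex, and
\[ \frac{\psi(s)}s=\sum_{i\geq0}\P(N>i)\big(1-(1-s)^i\big) \]
is concave, increasing, and tends to $0$ with $s$. In particular $\psi(s)\geq cs^2$ and $\psi(s)\leq4\psi(s/2)$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
For $w\in\calB$, let $v=P(1-\e^{-w})$, which lies between $Pw/2$ and $Pw$. Then
\[ \Delta w=\psi(v)+P(\phi(w)). \]
So $\int\Delta w$ is comparable to $\int\psi(Pw)+\int w^2$, which gives the first claim.

Now let $X=\crochet{\calZ,w}$, and mark each child at $y$ independently with probability $1-\e^{-w(y)}$. The probability that at least two children are marked equals $v(0)\psi'(v(0))-\psi(v(0))$, and is at most $\E(1\wedge X^2)$. Under \eqref{eq:Rprime}, it follows that $\psi(v(0))\leq C\E(1\wedge X^2)$. Considering only the first child, we also get $\P(N\geq1)P(w^2)(0)\leq\E(1\wedge X^2)$. This proves (R).
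\end{proof}

\subsection{Adding a long jump}

When \eqref{eq:Rprime} fails, there are ranges of small values of $s$ on which $\psi$ is almost linear. On such a range, the branching removes mass from the mean at a rate that hardly depends on the test function. The same mechanism lies behind the Yaglom limits with infinite mean of subcritical Galton--Watson processes \cite{HSV}. We shall choose the jumps of the walk so that all the loss of mass takes place in these ranges.

We say that $\psi$ has \emph{flat stretches} if there are positive sequences $\epsilon_k,s_k,\gamma_k,\gamma_k'\to0$ and $K_k\to\infty$, with $\sqrt{\epsilon_k}/s_k\to\infty$ and $K_k^4\gamma_k'\to0$, such that
\begin{equation}\label{eq:flat}
\epsilon_k(y-\gamma_k's_k)\leq\psi(y)\leq\epsilon_ky\,(1+\gamma_k+\gamma_ky/s_k)\qquad\text{for all }y\in[0,1].
\end{equation}

Let $\G=\Z$, and write $\|\cdot\|$ for the $\ell^1$-norm. For a symmetric sub-probability measure $q$ and $u\in\calB$, set
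\[ U_qu\coloneqq q*u-\psi(q*u). \]
Then $U_p(1-\e^{-f})=1-\e^{-Uf}$. The map $y\mapsto y-\psi(y)$ is increasing and $1$-Lipschitz. If $q$ has finite support and defect $r\coloneqq1-q(\Z)\in(0,1)$, we define
\begin{equation}\label{eq:W}
W_q(u)\coloneqq r\sum_{n\geq0}\|U_q^nu\|=r\|u\|+W_q(U_qu).
\end{equation}
This functional is monotone and $1$-Lipschitz. For $a>0$, $\e^{-aW_q(u)}$ is the generating functional $\E(\prod_x(1-u(x))^{\eta(\{x\})})$ of a translation invariant point measure $\eta$. Indeed, take the process in which each child is deleted with probability $r$, and feed it since time $-\infty$ with a Poisson immigration of mean $ar$ per site and generation.

The next lemma shows that this immigration can be replaced by a long jump. Let $\lambda_M$ denote the uniform law on $\{-M,\dots,M\}$.

\begin{lemma}\label{lem:jump}
Suppose that $\psi$ has flat stretches, and let $q$ and $r$ be as above. Set
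\[ M_k\coloneqq\lceil\sqrt{\epsilon_k}/s_k\rceil,\qquad r_k\coloneqq\epsilon_k/K_k,\qquad q_k\coloneqq q+(r-r_k)\lambda_{M_k}. \]
Then $K_kW_{q_k}(u)\to W_q(u)$, uniformly over the $u\in\calB$ supported in any given finite set.
\end{lemma}

\begin{proof}
The functionals are monotone and the limit is continuous, so it suffices to treat a single $u$ with finite support. In this proof, constants may depend on $q$ and $u$, and $k$ is large. Write $u_n=U_{q_k}^nu$ and $y_n=q_k*u_{n-1}$. Then
\[ K_kW_{q_k}(u)=\epsilon_k\sum_{n\geq0}\|u_n\|,\qquad\|u_n\|=(1-r_k)\|u_{n-1}\|-\|\psi(y_n)\|,\qquad y_n\leq q_k^{*n}*u. \]

\emph{Fixed times.} The difference $h_n\coloneqq u_n-U_q^nu$ is non-negative, and $\|h_n\|_\infty\leq Cn/M_k\to0$ as $k\to\infty$. Since $q*U_q^nu$ has finite support and $\psi(y)=o(y)$ at $0$, we get $\|h_{n+1}\|=\|h_n\|+r\|U_q^nu\|+o(1)$. Consequently,
\begin{equation}\label{eq:fixed}
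\lim_{m\to\infty}\lim_{k\to\infty}\|u_m\|=W_q(u).
\end{equation}

\emph{Upper bound.} Let $1\leq n\leq K_k^2/\epsilon_k$ and $b=(K_k^2/\gamma_k')^{1/3}$. By Chebyshev's inequality, the mass of $y_n$ outside $[-b/s_k,b/s_k]$ is at most $CnM_k^2s_k^2/b^2\leq CK_k^2/b^2$. This interval contains at most $3b/s_k$ sites. Summing the lower bound of \eqref{eq:flat} over them yields
\[ \|\psi(y_n)\|\geq\epsilon_k(\|y_n\|-\omega_k),\qquad\text{where }\omega_k\coloneqq C(K_k\gamma_k')^{2/3}. \]
Hence $\|u_n\|\leq(1-\epsilon_k)^{n-m}\|u_m\|+\omega_k$ for $m\leq n\leq K_k^2/\epsilon_k$. For larger $n$ we use $\|u_n\|\leq(1-r_k)^n\|u\|$. Altogether,
\[ K_kW_{q_k}(u)\leq\|u_m\|+2K_k^2\omega_k+\big(m\epsilon_k+K_k\e^{-K_k}\big)\|u\|. \]
Since $K_k^2\omega_k\to0$, \eqref{eq:fixed} gives $\limsup_kK_kW_{q_k}(u)\leq W_q(u)$.

\emph{Lower bound.} We use the standard concentration estimate $\|\lambda_M^{*j}\|_\infty\leq C/(M\sqrt j)$ for $j\geq1$; see \cite{Kes}. Expanding $q_k^{*n}$ according to the binomial number of long jumps, we get
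\[ y_n\leq q^{*n}*u+b_n,\qquad\text{where }b_n\coloneqq Cs_k/\sqrt{n\epsilon_k}. \]
At the sites where $y_n\leq2b_n$, we apply the upper bound of \eqref{eq:flat}. At the other sites, $\psi(y_n)\leq y_n\leq2q^{*n}*u$. It follows that
\[ \|u_n\|\geq(1-\epsilon_k)\|u_{n-1}\|-C\Big(r_k+\gamma_k\epsilon_k+\gamma_k\sqrt{\epsilon_k/n}+(1-r)^n\Big). \]
For fixed $t>0$, the sum of the error terms over $m<n\leq t/\epsilon_k$ is at most $C(1-r)^m+o(1)$ as $k\to\infty$. Therefore
\[ \liminf_kK_kW_{q_k}(u)\geq(1-\e^{-t})\lim_k\|u_m\|-Ct(1-r)^m. \]
Let $m\to\infty$ and then $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(ii) and (iii)}

Suppose that \eqref{eq:Rprime} fails. The function $s\psi'(s)/\psi(s)-1$ is positive and continuous on $(0,1]$, so there is a sequence $s_k\to0$ along which its values $\gamma_k$ tend to $0$. Take
\[ \epsilon_k=\psi(s_k)/s_k\geq cs_k,\qquad\gamma_k'=\gamma_k,\qquad K_k=\gamma_k^{-1/5}. \]
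The tangents at $s_k$ to the convex function $\psi$ and to the concave function $\psi(s)/s$ give the two bounds in \eqref{eq:flat}. So $\psi$ has flat stretches.

We construct an increasing sequence of symmetric measures $q^{(j)}$, supported in $[-M^{(j)},M^{(j)}]$ and with defects $r^{(j)}$, together with constants $a_j$. We write $W^{(j)}\coloneqq a_jW_{q^{(j)}}$. Start from
\[ q^{(0)}=\tfrac14(\delta_{-1}+\delta_0+\delta_1),\qquad M^{(0)}=1,\qquad a_0=1, \]
and let $w\coloneqq W^{(0)}(\one_{\{0\}})>0$. Given stage $j$, apply Lemma~\ref{lem:jump} to $q=q^{(j)}$, and set $q^{(j+1)}=q_k$, $M^{(j+1)}=M_k$ and $a_{j+1}=a_jK_k$. We choose $k$ so large that:
\begin{itemize}
\item $K_k\geq2$, $M_k\geq M^{(j)}$, and $a_{j+1}r^{(j+1)}=a_j\epsilon_k\leq2^{-j}$;
\item $|W^{(j+1)}(u)-W^{(j)}(u)|\leq2^{-j-2}w$ for all $u\in\calB$ supported in $\{|x|\leq j+M^{(j)}\}$.
\end{itemize}

The measures $q^{(j)}$ increase to a symmetric aperiodic probability measure $p$. The functionals $W^{(j)}$ converge to some $W$, uniformly over the functions supported in any finite set. So $W$ is continuous on these functions, and by the continuity theorem $\e^{-W}$ is the generating functional of a translation invariant point measure on $\Z$. This point measure is not a.s.\ empty, since $W(\one_{\{0\}})\geq w/2$. We use it to extend $W$ to $\calB$.

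If $u$ is supported in $[-j,j]$, then \eqref{eq:W} and the choice of the parameters give
\[ |W(u)-W(U_{q^{(j)}}u)|\leq2^{-j}w+a_jr^{(j)}\|u\|, \]
which tends to $0$ as $j\to\infty$. As $U_{q^{(j)}}u$ increases to $U_pu$, monotone convergence yields $W(u)=W(U_pu)$. We have thus constructed an equilibrium.

It remains to check that $V_0=0$. For $q=q^{(j)}$ and $v,v'\in\calB$, we have $\|U_pv-U_qv'\|\leq\|v-v'\|+r^{(j)}\|v'\|$. By induction, $\|U_p^nu-U_q^nu\|\leq W_q(u)$ for all $n$. For a test function $f$ and $u=1-\e^{-f}$, we deduce from \eqref{eq:small} that
\[ V_0(f)=\lim_n\|U_p^nu\|\leq W^{(j)}(u)/a_j, \]
which tends to $0$ as $j\to\infty$. This proves (ii).

For (iii), let $b_k\coloneqq2^{20^k}$ and $\P(N=b_k^{11})\coloneqq b_k^{-12}$ for $k\geq1$. Put the remaining mass on $0$ and $1$ in such a way that $\E(N)=1$. Then $\E(N^{13/12})<\infty$. The quantity $(1-y)^n-1+ny$ lies between $(ny-1)^+$ and $ny\wedge n^2y^2$, so
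\[ b_k^{-1}(y-b_k^{-11})\leq\psi(y)\leq2b_k^{1/2}y^2+b_k^{-1}(1+2b_k^{-19})\,y. \]
Thus $\psi$ has flat stretches, with
\[ \epsilon_k=b_k^{-1},\quad s_k=b_k^{-2},\quad\gamma_k=2b_k^{-1/2},\quad\gamma_k'=b_k^{-9},\quad K_k=b_k^2. \]
Run the construction above with these sequences. Since $M_k=b_k^{3/2}$ and $r_k=b_k^{-3}$, we have $r^{(j)}(M^{(j)})^2=1$ for all $j\geq1$. The characteristic function of $p$ then satisfies
\[ 1-\hat p(\xi)\leq2r^{(j)}+\tfrac12\xi^2(M^{(j)})^2\leq3r^{(j)}\qquad\text{for }|\xi|\leq r^{(j)}. \]
So the integral of $1/(1-\hat p)$ over every neighbourhood of $0$ is at least $2/3$, which forces it to diverge. The walk is recurrent by the Chung--Fuchs criterion. \qed

\section{Application to branching L\'evy processes}
\label{sec:levy}

We conclude with processes in continuous time. Consider a branching L\'evy process with finite birth intensity, as in \cite[Section 4]{BM}, but with values in $\G$. Individuals move as independent copies of a L\'evy process. Each dies at rate $\lambda>0$ and is replaced by an independent copy of a finite point measure, translated to its final position. We assume that the number of children has mean $1$ and vanishes with positive probability, and we now let $\psi$ refer to this number.

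Let $\calZ$ be the population at time $1$ issued from one individual at the origin, and suppose that $p=\E(\calZ)$ is aperiodic. Denote by $(P_t)$ and $(U_t)$ the continuous-time versions of $P$ and $U$, and by $\e^{t\kappa(i\xi)}$ the Fourier transform of the mean measure at time $t$.

\begin{corollary}\label{cor:levy}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the number of children at a birth event is bounded;
\item[(b)] children are born at the position of their parent, and \eqref{eq:Rprime} holds.
\end{enumerate}
Then, whatever the L\'evy motion, the invariant laws on $\calN$ of the branching L\'evy process are exactly those listed in Theorem~\ref{thm:main}(iii), and $\Theta$ contains every $\theta\neq0$ with $\kappa(\theta)<\infty$. In case {\rm(a)},
\[ 0\in\Theta\iff\int_{|\xi|<1}\frac{\dd\xi}{-\Re\kappa(i\xi)}<\infty. \]
In case {\rm(b)}, for any test function with $\int f>0$,
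\[ 0\in\Theta\iff\int_0^\infty\!\!\int\psi(P_tf(x))\,\dd x\,\dd t<\infty. \]
\end{corollary}

\begin{proof}
An invariant law is an equilibrium for $\calZ$. Conversely, if $\kappa(\theta)=0$, then $t\mapsto\ell_\theta(U_tf)$ is non-increasing, so $V_\theta(U_tf)=V_\theta(f)$ for all $t\geq0$. It thus suffices to check (R) for $\calZ$ and to rewrite \eqref{eq:test}.

(a) Let $n_0$ bound the number of children. Write $X=\crochet{\calZ,f}=\sum_uX_u$, where $u$ runs over the labels of individuals, and $X_u$ is the value of $f$ at the position of $u$ at time $1$, or $0$ if $u$ is not alive then. In the expansion of $X^3$, the triples with a repeated label contribute at most $3X^2$.

Three distinct individuals alive at time $1$ can be named $u,v,w$ in such a way that the last common ancestor of $u$ and $v$ is the most recent of the three, and $v$ is in a generation at least as late as $u$. Then, for some $i\geq0$, $v$ descends from a sibling of the ancestor of $u$ located $i$ generations before $u$. This sibling is not on the line of $w$, and $v$ lies at least $i$ generations after it.

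Condition on the lives and offspring of $u$, $w$ and their ancestors, which determine $X_uX_w$. These siblings then start independent copies of the process. By criticality, each has on average at most $\P(\mathrm{Poisson}(\lambda)\geq i)$ descendants alive at time $1$ and at least $i$ generations after it. Summing over $i$, we get
\[ \E(X^3)\leq A\E(X^2),\qquad\text{with }A\coloneqq3+6n_0(1+\lambda). \]
Hence $\E(X^2)\leq2\E(X^2;X\leq2A)\leq8A^2\E(1\wedge X^2)$, which gives (R). Since $\calZ(\G)$ has finite variance, \eqref{eq:test} is the transience of the walk with characteristic function $\e^{2\Re\kappa(i\xi)}$, and we apply the Chung--Fuchs criterion.

(b) The function $u_t=1-\e^{-U_tf}$ solves the usual integral equation $u_t=P_tu_0-\lambda\int_0^tP_{t-s}\psi(u_s)\dd s$, so that
\[ \Delta f=P_1f-u_1=P_1(\phi(f))+\lambda\int_0^1P_{1-t}\psi(u_t)\,\dd t. \]
Considering the event that no birth occurs, we see that $\frac12\e^{-\lambda}P_tf\leq u_t\leq P_tf$ for $t\leq1$. Thus $\Delta f$ is comparable to
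\[ P_1(f^2)+\int_0^1P_{1-t}\psi(P_tf)\,\dd t, \]
uniformly in $f\in\calB$. By \eqref{eq:Rprime}, there is $\beta\in(0,1]$ such that $\psi(sy)\leq s^{1+\beta}\psi(y)$ for $s,y\in[0,1]$, and (R) follows from Lemma~\ref{lem:U}.2. The same comparison turns \eqref{eq:test} into the stated integral test, because $\psi(y)\geq cy^2$ and $t\mapsto\int\psi(P_tf)\dd x$ is non-increasing by Jensen's inequality.
\end{proof}

For Brownian motion without drift and binary branching, we recover the classification of \cite{BCG93,BCG97} for the particle system. For a symmetric $\alpha$-stable motion and an offspring law with $\psi(s)$ of order $s^{1+\beta}$, $0<\beta\leq1$, the corollary shows that a non-empty invariant law exists if and only if $d>\alpha/\beta$, with no restriction on its intensity.

\end{document}
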